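\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Cp}{\operatorname{Cap}_l}
\newcommand{\dd}{\,\mathrm{d}}

\title[Eigenvalue estimates for measure-potentials: a short proof]
{Negative eigenvalue estimates for polyharmonic Schr\"odinger operators
with measure-potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 35J30; 31C15, 81Q10}
\keywords{polyharmonic operators, measure-potentials, eigenvalue counting,
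Otelbaev function, Hardy inequality}

\begin{document}

\begin{abstract}
We consider the operator $(-\Delta)^l-\mu$ in $\R^\Nb$, $2l<\Nb$, where the
measure $\mu$ is small relative to capacity on small cubes. Nursultanov and
Rozenblum estimated its eigenvalue counting function from both sides by means of
an Otelbaev function. We give a short proof of their theorem, without
Besicovitch coverings, local Neumann operators or equilibrium potentials. The
upper bound comes from a bisection rule, and the lower bound from the Hardy
inequality. The argument works in any orthogonal coordinates and gives the lower
bound in the optimal range of the parameter of the Otelbaev function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Estimating the bound states of a Schr\"odinger operator is a classical problem
of spectral theory; the book \cite{FLW} gives a detailed account. The
Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities do this through the
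integral of a power of the potential. Such an integral does not distinguish one
wide well from many narrow wells lying far apart, and it has no meaning when the
potential is a singular measure.

This paper is concerned with estimates that are free of both limitations, for
the operator
\[
  H_\mu=(-\Delta)^l-\mu\quad\text{in }L^2(\R^\Nb),\qquad 2l<\Nb,
\]
where $\mu$ is a non-negative Radon measure. In these estimates the potential is
replaced by $\delta(x)^{-2l}$, where $\delta(x)$ is the scale at which $\mu$
begins to compete with the kinetic energy near $x$. The idea goes back to
M.~Otelbaev, see the references in \cite{NR}, and to C.~Fefferman and D.~Phong
\cite{Fef}, whose bounds were refined by R.~Kerman and E.~Sawyer \cite{KS}. For
second order operators, related two-sided estimates use the landscape function,
see \cite{DFM}, \cite{BFS}. Measures on the line were treated in \cite{FNR}.

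Recently M.~Nursultanov and G.~Rozenblum defined an Otelbaev function by
comparing $\mu$ with capacity. In \cite[Theorem~4.6]{NR} they bounded in its
terms, from above and from below, the number $N(-\lambda;H_\mu)$ of eigenvalues
under the level $-\lambda$. Their upper bound uses a Besicovitch covering by
cubes of critical size and a bracketing principle for Neumann operators on
overlapping cubes, taken from \cite{Roz}. Their lower bound uses equilibrium
potentials, pointwise estimates for them, and a second Besicovitch covering. We
know of no other proof of this theorem.

Two observations make these tools unnecessary. First, one can cut a dyadic cube
whenever $\delta$ is at most twice its edgelength \emph{on the whole cube}. Each
cube produced by a cut then carries a fixed amount of the integral of
$\delta^{-\Nb}$, so the cubes are counted without any study of $\delta$.
Secondly, a trial function need not come from an equilibrium potential. By the
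Hardy inequality, \emph{any} smooth function admissible in the definition of
capacity can be localized at an arbitrarily small relative cost in energy. Since
this can be done at one scale, determined by $\lambda$, it remains only to pack
equal balls.

The devices themselves are classical. Adaptive dyadic partitions with polynomial
constraints on each cube are due to M.~Birman and M.~Solomyak \cite{BS}, and
dyadic cubes are used for counting eigenvalues in \cite{Fef}, \cite{KS}; see
also \cite[Sect.~7]{CFX} for a recent cube counting argument for Dirichlet
problems. Logarithmic cut-offs, and the use of the Hardy inequality to localize
capacities, are standard in the theory of Sobolev spaces, for which we refer to
\cite{Mazya}.

In Sect.~2 we fix the setting and define the operator, and in Sect.~3 we recall
the Otelbaev function. The theorem is stated and proved in Sect.~4. In Sect.~5
we check that it contains the result of \cite{NR}, show that the range of the
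parameter in the lower bound is optimal, and compare the two proofs. Our upper
bound, like that of \cite{NR}, starts from the classical trace inequality of
V.~Maz'ya and D.~Adams. It is quoted in \cite{NR} and could equally be quoted
here; to keep the argument self-contained, we prove it in Sect.~6.

The discreteness conditions and the Lieb--Thirring-type estimates in
\cite[Theorems 4.11 and 5.1]{NR} are deduced there from the bounds for
$N(-\lambda;H_\mu)$. We do not repeat these deductions, and we do not consider
the case $2l\ge\Nb$.

\section{Notations and setting}

\subsection{Main notations}
The positive integers $\Nb,l$ satisfy $2l<\Nb$, and $C$ stands for various
constants depending only on them. We fix any orthogonal coordinate system, and
all cubes have edges parallel to its axes. The edgelength of a cube $Q$ is
$d_Q$. We write $Q_d(x)$ for the open cube with centre $x$ and edgelength $d$,
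$B_r(x)$ for the open ball, and $\mathcal L$ for the Lebesgue measure. A
half-open cube is a product of intervals $[a_i,a_i+d)$. The norms in
$L^2(\R^\Nb)$ and $L^2(Q)$ are $\|\cdot\|$ and $\|\cdot\|_Q$. Further,
$C_0^\infty=C_0^\infty(\R^\Nb)$ and
$|\nabla^ju|^2=\sum_{|\alpha|=j}\frac{j!}{\alpha!}|D^\alpha u|^2$.

Let $\mathbb P_{l-1}$ be the space of polynomials of degree less than $l$, and
let $P$ be its dimension. The Poincar\'e inequality \cite[Sect.~1.1.11]{Mazya}
says that, with some $\rho=\rho(\Nb,l)>0$,
\begin{equation}\label{poincare}
  d_Q^{-2l}\|u\|_Q^2\le\rho\,\|\nabla^lu\|_Q^2
\end{equation}
for all smooth $u$ orthogonal to $\mathbb P_{l-1}$ in $L^2(Q)$. We also need the
Hardy inequality
\begin{equation}\label{hardy}
  \bigl\||x|^{j-l}\nabla^ju\bigr\|\le C\|\nabla^lu\|,
  \qquad 0\le j<l,\quad u\in C_0^\infty .
\end{equation}
It is obtained by iterating
$(\Nb-2k)\||x|^{-k}w\|\le2\||x|^{1-k}\nabla w\|$, $1\le k\le l$, which follows
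by integrating $|w|^2$ against
$\operatorname{div}(x|x|^{-2k})=(\Nb-2k)|x|^{-2k}$.

\subsection{Capacities and measures}
The capacity of a compact set $K$ is
\[
  \Cp(K)=\inf\{\|\nabla^lu\|^2:\ u\in C_0^\infty,\ u\ge1\text{ on }K\},
\]
and that of a Borel set is the supremum over its compact subsets. By
\eqref{hardy} with $j=0$, non-empty open sets have positive capacity. For a
non-negative Radon measure $\mu$ and an open cube $Q$ we put
\[
  z_\mu(Q)=\sup\Bigl\{\frac{\mu(E)}{\Cp(E)}:\
  E\subset Q\text{ Borel},\ \Cp(E)>0\Bigr\}.
\]
This quantity is non-decreasing in $Q$. As in \cite{NR}, the measure $\mu$ is
subject to the following standing assumption.

\begin{condition}\label{cond}
$\sup_{x\in\R^\Nb}z_\mu(Q_d(x))\to0$ as $d\to0$.
\end{condition}

The trace inequality mentioned in the Introduction reads as follows; see
\cite[Theorem~4]{Adams}, \cite[Chapter~11]{Mazya}, or Sect.~\ref{sec:trace}.

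\begin{proposition}[Maz'ya, Adams]\label{trace}
If a Radon measure $\nu\ge0$ and a number $z$ satisfy $\nu(K)\le z\Cp(K)$ for
all compact $K$, then $\int|u|^2\dd\nu\le Cz\|\nabla^lu\|^2$ for all
$u\in C_0^\infty$.
\end{proposition}

We localize it by extension, as is done in \cite[Lemmas 2.9 and 2.10]{NR}.

\begin{lemma}\label{local}
There is $\varpi=\varpi(\Nb,l)$ such that, for every open cube $Q$ with
$z_\mu(Q)<\infty$ and every $u\in C_0^\infty$,
\begin{equation}\label{open}
  \int_Q|u|^2\dd\mu\le\varpi\,z_\mu(Q)
  \bigl(\|\nabla^lu\|_Q^2+d_Q^{-2l}\|u\|_Q^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be compact, let $w\in C_0^\infty$ be real with $w\ge1$ on $K$, and let
$0<s<1$. The open set $U=Q\cap\{w>s\}$ is empty or has positive capacity, so
\[
  \mu(K\cap Q)\le\mu(U)\le z_\mu(Q)\Cp(U)\le z_\mu(Q)s^{-2}\|\nabla^lw\|^2 .
\]
Hence Proposition~\ref{trace} applies to $\nu=\mu|_Q$ with $z=z_\mu(Q)$. By the
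Sobolev extension theorem for the unit cube \cite[Chapter~VI]{Stein} and
scaling, $u|_Q$ has a compactly supported extension
$\tilde u\in\mathrm H^l(\R^\Nb)$ with
$\|\nabla^l\tilde u\|^2\le C(\|\nabla^lu\|_Q^2+d_Q^{-2l}\|u\|_Q^2)$. The
mollifications of $\tilde u$ obey the same bound and converge to $u$ at every
point of $Q$. Apply the proposition to them and use Fatou's lemma.
\end{proof}

Now let $Q$ be a half-open cube whose closure lies in an open cube $Q'$ with
$z_\mu(Q')<\infty$. Applying \eqref{open} to open cubes that shrink to
$\overline Q$, we get, with the same $\varpi$,
\begin{equation}\label{halfopen}
  \int_Q|u|^2\dd\mu\le\varpi\,z_\mu(Q')
  \bigl(\|\nabla^lu\|_Q^2+d_Q^{-2l}\|u\|_Q^2\bigr),\qquad u\in C_0^\infty .
\end{equation}

\subsection{Formulation of the problem}
Consider the form
\[
  a_\mu[u]=\|\nabla^lu\|^2-\int|u|^2\dd\mu,\qquad u\in C_0^\infty .
\]
Sum \eqref{halfopen} over a lattice of cubes with a small edgelength $d$. By
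Condition~\ref{cond}, this gives
$\int|u|^2\dd\mu\le\frac12(\|\nabla^lu\|^2+d^{-2l}\|u\|^2)$. Thus
$a_\mu[u]+d^{-2l}\|u\|^2$ is equivalent to the square of the
$\mathrm H^l$-norm, and $a_\mu$ extends by continuity to a closed semibounded
form on $\mathrm H^l(\R^\Nb)$. The associated self-adjoint operator is $H_\mu$.

We are interested in the rank $N(-\lambda;H_\mu)$ of its spectral projection
for $(-\infty,-\lambda)$. This is the number of eigenvalues below $-\lambda$ if
the spectrum there is discrete, and $\infty$ otherwise. Since $C_0^\infty$ is a
form core, Glazman's lemma (see \cite[Chapter~1]{FLW}) gives
\begin{equation}\label{glazman}
  N(-\lambda;H_\mu)=\sup\bigl\{\dim L:\
  a_\mu[u]<-\lambda\|u\|^2\text{ for all }u\in L\setminus\{0\}\bigr\},
\end{equation}
where $L$ runs over linear subspaces of $C_0^\infty$. So only smooth functions
will be needed.

\section{The Otelbaev function. Definition and first properties}

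\begin{definition}[{\cite[Definition~3.1]{NR}}]
For $\tau>0$ put
\[
  \delta_{\mu,\tau}(x)=\sup\{d>0:\ z_\mu(Q_d(x))<1/\tau\},\qquad
  q^*_{\mu,\tau}(x)=\delta_{\mu,\tau}(x)^{-2l},
\]
with $\infty^{-2l}=0$. The function $q^*_{\mu,\tau}$ is the \emph{Otelbaev
function}, and its superlevel sets are
$M_{\mu,\tau}(t)=\{x:q^*_{\mu,\tau}(x)\ge t\}$.
\end{definition}

By Condition~\ref{cond}, $\inf\delta_{\mu,\tau}>0$. Since $z_\mu$ is monotone,
\begin{equation}\label{dichotomy}
  z_\mu(Q_d(x))<\frac1\tau\ \text{ for }d<\delta_{\mu,\tau}(x),\qquad
  z_\mu(Q_d(x))\ge\frac1\tau\ \text{ for }d>\delta_{\mu,\tau}(x).
\end{equation}
The inclusion $Q_d(y)\subset Q_{d+2|x-y|}(x)$ gives
$\delta_{\mu,\tau}(y)\ge\delta_{\mu,\tau}(x)-2|x-y|$, so $q^*_{\mu,\tau}$ is
continuous. We use this only to know that it is measurable.

\section{Eigenvalue counting function. Two-sided estimates}

\subsection{A partition associated with a measure}
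The upper bound rests on the following construction.

\begin{lemma}\label{partition}
For any $\tau,h>0$, the space $\R^\Nb$ is a disjoint union of half-open cubes
$Q$, with $d_Q\in\{h,h/2,h/4,\dots\}$, such that
\begin{enumerate}
\item each $\overline Q$ lies in an open cube $Q'$ with $z_\mu(Q')<1/\tau$;
\item if $d_Q<h$, then $\delta_{\mu,\tau}\le4d_Q$ everywhere on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a lattice of half-open cubes of edgelength $h$. Cut a cube $Q$ into
$2^\Nb$ equal cubes if $\delta_{\mu,\tau}\le2d_Q$ everywhere on $Q$, and apply
the same rule to the new cubes. Since $\inf\delta_{\mu,\tau}>0$, the process
ends after finitely many generations.

A final cube $Q$ was not cut, so it contains a point $x$ with
$\delta_{\mu,\tau}(x)>2d_Q$. By \eqref{dichotomy}, property (1) holds with
$Q'=Q_d(x)$ for any $d\in(2d_Q,\delta_{\mu,\tau}(x))$. If $d_Q<h$, then $Q$ lies
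in a cube of edgelength $2d_Q$ that was cut, which gives (2).
\end{proof}

\subsection{Eigenvalue estimates}
For the lower bound we take trial functions directly from the definition of
capacity.

\begin{lemma}\label{trial}
Let $0<\tau<1$. There are $R,c>0$, depending only on $\Nb,l,\tau$, such that,
whenever $z_\mu(Q_d(y))\ge1/\tau$, some $f\in C_0^\infty$ supported in
$\overline{B_{Rd}(y)}$ satisfies
\[
  a_\mu[f]<-c\,d^{-2l}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
We may take $y=0$. Put $\sigma=\tau^{-1/2}$, so that $1<\sigma<1/\tau$. Some
Borel set $E\subset Q_d(0)$ has $\mu(E)>\sigma\Cp(E)$. By the inner regularity
of $\mu$, the same holds for a compact set $K\subset E$. Hence there is
$u\in C_0^\infty$ with
\[
  u\ge1\ \text{ on }K,\qquad \sigma\|\nabla^lu\|^2<\mu(K).
\]
Fix a smooth $\varphi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. For $0<\varepsilon\le1$ put
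\[
  \eta(x)=\varphi\Bigl(\varepsilon\ln\frac{|x|}{\sqrt\Nb\,d}\Bigr),\qquad
  R=\sqrt\Nb\,e^{1/\varepsilon},\qquad f=\eta u .
\]
Then $\eta=1$ on $Q_d(0)$, $\eta=0$ outside $B_{Rd}(0)$, and
$|D^\alpha\eta|\le C\varepsilon|x|^{-|\alpha|}$ for $1\le|\alpha|\le l$. The
Leibniz rule and \eqref{hardy} give
\begin{align*}
  \|\nabla^lf\|&\le\|\nabla^lu\|
  +C\varepsilon\sum_{j<l}\bigl\||x|^{j-l}\nabla^ju\bigr\|
  \le(1+C\varepsilon)\|\nabla^lu\|,\\
  \|f\|&\le(Rd)^l\bigl\||x|^{-l}u\bigr\|\le C(Rd)^l\|\nabla^lu\| .
\end{align*}
Choose first $\varepsilon$ and then $c>0$ so small that
$(1+C\varepsilon)^2+cC^2R^{2l}\le\sigma$. As $f\ge1$ on $K$,
\[
  \|\nabla^lf\|^2+c\,d^{-2l}\|f\|^2\le\sigma\|\nabla^lu\|^2
  <\mu(K)\le\int|f|^2\dd\mu .\qedhere
\]
\end{proof}

We can now prove the theorem of Nursultanov and Rozenblum.

\begin{theorem}\label{main}
Let $\mu$ satisfy Condition~\ref{cond}, let $\rho$ and $\varpi$ be any constants
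for which \eqref{poincare} and \eqref{open} hold, and let
\[
  0<\tau_1<1,\qquad \tau_2\ge\varpi(1+\rho).
\]
Then, for every $\lambda>0$,
\begin{equation}\label{estimate}
  C_1\lambda^{\frac\Nb{2l}}\mathcal L\bigl(M_{\mu,\tau_1}(A_1\lambda)\bigr)
  \le N(-\lambda;H_\mu)\le
  C_2\int_{M_{\mu,\tau_2}(A_2\lambda)}
  \bigl(q^*_{\mu,\tau_2}(y)\bigr)^{\frac\Nb{2l}}\dd y ,
\end{equation}
infinite values being allowed. Here $C_1,A_1>0$ depend only on $\Nb,l,\tau_1$,
while $C_2=4^\Nb P$ and $A_2=4^{-l}(1+\rho)$.
\end{theorem}

\begin{proof}
\textbf{The upper bound.}
Take the partition from Lemma~\ref{partition} with $\tau=\tau_2$ and
$h^{-2l}=(1+\rho)\lambda$. Call a cube of the partition \emph{small} if $d_Q<h$,
and let $n\le\infty$ be the number of small cubes. Suppose that
$u\in C_0^\infty$ is orthogonal to $\mathbb P_{l-1}$ in $L^2(Q)$ for every small
$Q$. Then, on each cube of the partition,
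\[
  \int_Q|u|^2\dd\mu
  \le\frac{\|\nabla^lu\|_Q^2+d_Q^{-2l}\|u\|_Q^2}{1+\rho}
  \le\|\nabla^lu\|_Q^2+\lambda\|u\|_Q^2 .
\]
The first inequality follows from \eqref{halfopen} and property (1). The second
holds by \eqref{poincare} if $Q$ is small, and by the choice of $h$ if it is
not. Summing over $Q$, we get $a_\mu[u]\ge-\lambda\|u\|^2$. We have imposed $Pn$
linear conditions on $u$, so $N(-\lambda;H_\mu)\le Pn$ by \eqref{glazman}.

On a small cube, property (2) gives $\delta_{\mu,\tau_2}\le4d_Q\le2h$. Therefore
\[
  Q\subset M_{\mu,\tau_2}(A_2\lambda),\qquad
  \int_Q\bigl(q^*_{\mu,\tau_2}\bigr)^{\frac\Nb{2l}}\dd y
  =\int_Q\delta_{\mu,\tau_2}^{-\Nb}\dd y\ge4^{-\Nb}.
\]
The cubes are disjoint, so the integral in \eqref{estimate} is at least
$4^{-\Nb}n$.

\textbf{The lower bound.}
We may assume that $N(-\lambda;H_\mu)<\infty$. Take $R,c$ from
Lemma~\ref{trial} with $\tau=\tau_1$, define $d$ by $c\,d^{-2l}=\lambda$, and put
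$A_1=2/c$ and $M=M_{\mu,\tau_1}(A_1\lambda)$. Every $y\in M$ has
$\delta_{\mu,\tau_1}(y)<d$. By \eqref{dichotomy} and Lemma~\ref{trial}, there is
$f_y\in C_0^\infty$, supported in $\overline{B_{Rd}(y)}$, with
$a_\mu[f_y]<-\lambda\|f_y\|^2$.

If $m$ points of $M$ have mutual distances greater than $2Rd$, the corresponding
functions have disjoint supports, and so $m\le N(-\lambda;H_\mu)$ by
\eqref{glazman}. Choose such points with $m$ as large as possible. Then the
closed balls of radius $2Rd$ around them cover $M$, and
\[
  \mathcal L(M)\le(4Rd)^\Nb m
  \le(4R)^\Nb(c/\lambda)^{\frac\Nb{2l}}N(-\lambda;H_\mu).\qedhere
\]
\end{proof}

\section{Comparison with the preceding result}

\subsection{The range of the parameters}
The restriction $\tau_1<1$ in Theorem~\ref{main} cannot be relaxed.

\begin{example}\label{sphere}
There is a measure $\mu$ on the unit sphere $S$, satisfying
Condition~\ref{cond}, such that $H_\mu\ge0$ and $\mu(S)=\Cp(S)>0$. For this
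measure and any $\tau_1\ge1$, the lower bound in \eqref{estimate} fails for small
$\lambda$, whatever $C_1,A_1>0$ are.
\end{example}

\begin{proof}
Let $G(x)=c_{\Nb,l}|x|^{2l-\Nb}$, $c_{\Nb,l}>0$, be the fundamental solution of
$(-\Delta)^l$. Let $\mu$ be the multiple of the surface measure for which
$G*\mu=1$ on $S$. For bounded Borel $g$, the Plancherel formula for the energy
of the measure $g\mu$ (see \cite{Landkof}) gives
\begin{equation}\label{energy}
  \sup_{0\ne u\in C_0^\infty}\frac{|\int ug\dd\mu|^2}{\|\nabla^lu\|^2}
  =\iint G(x-y)g(x)\overline{g(y)}\dd\mu(x)\dd\mu(y).
\end{equation}
Take $g=\bar u\chi_U$ with $U$ open, and use
$2|g(x)g(y)|\le|g(x)|^2+|g(y)|^2$. We obtain
\[
  \int_U|u|^2\dd\mu\le\kappa(U)\|\nabla^lu\|^2,\qquad
  \kappa(U)=\sup_{x\in S}\int_UG(x-y)\dd\mu(y).
\]
For cubes this yields $z_\mu(Q)\le\kappa(Q)\le Cd_Q^{2l-1}$, hence
Condition~\ref{cond}. Since $\kappa(\R^\Nb)=1$, it also yields $H_\mu\ge0$ and
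$\mu(S)\le\Cp(S)$.

Averaging $u$ over rotations does not increase $\|\nabla^lu\|$ and produces a
function equal to $\mu(S)^{-1}\int u\dd\mu$ on $S$. Thus
$\Cp(S)|\int u\dd\mu|^2\le\mu(S)^2\|\nabla^lu\|^2$. For $g=1$ both sides of
\eqref{energy} equal $\mu(S)$, and so $\Cp(S)\le\mu(S)$.

Finally, $S\subset Q_4(x)$ for $|x|<1$. If $\tau_1\ge1$, it follows that
$\delta_{\mu,\tau_1}\le4$ on the unit ball. The left-hand side of
\eqref{estimate} is then positive for small $\lambda$, while
$N(-\lambda;H_\mu)=0$.
\end{proof}

Theorem~4.6 of \cite{NR} is the estimate \eqref{estimate}, in specially chosen
coordinates, for
\[
  \tau_1=\tau_0/2,\qquad\tau_2=\theta\varpi(1+\rho).
\]
Here $\theta\ge1$ is the multiplicity in the Besicovitch lemma. The number
$\tau_0=\tau_0(\Nb,l)$ comes from \cite[Lemma~4.5]{NR}, by which $a_\mu$ takes
negative values as soon as $\mu(K)/\Cp(K)\ge1/\tau_0$ for some compact $K$. By
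Example~\ref{sphere}, any such $\tau_0$ is less than $1$. So both values lie in
the ranges of Theorem~\ref{main}, with constants depending only on $\Nb$ and
$l$, and the result of \cite{NR} follows in full.

\subsection{The two proofs}
The proofs have in common Lemma~\ref{local}, the Poincar\'e inequality and the
variational principle. In the rest of this subsection, numbers in parentheses
refer to \cite{NR}.

In the upper bound, the bisection rule replaces the Besicovitch covering (Lemmas
4.1, 4.2), the Neumann operators and their bracketing (Proposition 2.13,
Lemma~4.4), and the analysis of cubes of critical size (Lemmas 3.9, 3.10). As
half-open cubes form an exact partition, we also do not need coordinates in
which the boundaries of all cubes are $\mu$-null (Proposition~2.11).

In the lower bound, the Hardy inequality replaces the comparison of Sobolev and
Riesz capacities (Remark~2.1), the existence, decay and boundedness of
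equilibrium potentials (Proposition~2.2), and the treatment of their exceptional
sets (Lemma~2.4). The second use of the Besicovitch lemma disappears because all
trial functions are supported in balls of the same radius.

\section{The trace inequality}\label{sec:trace}

For completeness we prove Proposition~\ref{trace}. We follow the scheme of
Maz'ya and Adams \cite{Mazya}, \cite{Adams}, in which one sums the capacities of
the dyadic level sets of a positive Riesz potential, and we claim no novelty.
For $f\ge0$ put
\begin{equation}\label{riesz}
  If(x)=\int\frac{f(y)\dd y}{|x-y|^{\Nb-l}}
  =(\Nb-l)\int_0^\infty r^{l-\Nb-1}\int_{B_r(x)}f\dd y\dd r .
\end{equation}
Let $\mathrm Mf(y)$ be the supremum of the mean values of $f$ over the balls
containing $y$. By the Hardy--Littlewood theorem \cite[Chapter~I]{Stein},
$\|\mathrm Mf\|\le C\|f\|$.

\begin{proof}[Proof of Proposition~\ref{trace}]
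We first note that, for compact $K$ and $0\le f\in L^2(\R^\Nb)$,
\begin{equation}\label{weak}
  If>1\text{ on }K\quad\Longrightarrow\quad\Cp(K)\le C\|f\|^2 .
\end{equation}
Indeed, the potentials of $\min(f,k)\chi_{B_k(0)}$ are continuous and increase
to $If$, so one of them exceeds $1$ on $K$. After mollifying, we may assume that
$f\in C_0^\infty$. Then $If$ is smooth, $D^\alpha If=O(|x|^{l-\Nb-|\alpha|})$ at
infinity, and $\|\nabla^lIf\|=C\|f\|$ by Plancherel's theorem. Multiplying $If$
by $\psi(x/k)$, where $\psi\in C_0^\infty$ equals $1$ near the origin, and
letting $k\to\infty$, we get \eqref{weak}.

Now let $0\ne u\in C_0^\infty$, $g=|\nabla^lu|$ and $v=Ig$. Taylor's formula
along the rays from a point, averaged over directions, gives $|u|\le Cv$. The
function $v$ is continuous, positive and tends to zero at infinity, so the sets
$K_t=\{t\le v\le2t\}$, $t>0$, are compact. Put $F_t=\{t/b\le v\le bt\}$ and
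$f_t=\chi_{F_t}\mathrm Mg$. We claim that, for $b=b(\Nb,l)$ large enough,
\begin{equation}\label{claim}
  If_t\ge t/4\quad\text{on }K_t .
\end{equation}

Fix $x\in K_t$. In \eqref{riesz} with $f=g$, choose $s$ so that the ranges $r<s$
and $r>s$ contribute $v(x)/2$ each. The second contribution equals
$\int g(w)\max(s,|x-w|)^{l-\Nb}\dd w$. For $y\in B_s(x)$ we have
$|y-w|\le2\max(s,|x-w|)$, and hence
\[
  v\ge2^{l-\Nb-1}t\quad\text{on }B_s(x).
\]
Next, the mean value of $y\mapsto|y-w|^{l-\Nb}$ over $B_r(x)$ is at most
$C|x-w|^{l-\Nb}$. For $|x-w|\ge2r$ this holds pointwise, and otherwise
$B_r(x)\subset B_{3r}(w)$, so the mean is at most $Cr^{l-\Nb}$. Consequently, the
mean value of $v$ over $B_r(x)$ is at most $Cv(x)\le2Ct$. By these two bounds
and Chebyshev's inequality, for large $b$ the set $F_t$ occupies at least half of
each ball $B_r(x)$ with $r<s$. On such a ball $\mathrm Mg$ is not less than the
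mean value of $g$, so
\[
  \int_{B_r(x)}f_t\dd y\ge\frac12\int_{B_r(x)}g\dd y,\qquad r<s .
\]
By \eqref{riesz}, $If_t(x)\ge v(x)/4$, which proves \eqref{claim}.

Applying \eqref{weak} to $5f_t/t$, we get $t^2\Cp(K_t)\le C\|f_t\|^2$. The sets
$K_{2^k}$, $k\in\mathbb Z$, cover $\R^\Nb$, and each point belongs to at most $C$
of the sets $F_{2^k}$. Therefore
\[
  \int|u|^2\dd\nu\le C\sum_k4^k\nu(K_{2^k})
  \le Cz\sum_k\|f_{2^k}\|^2\le Cz\|\mathrm Mg\|^2\le Cz\|\nabla^lu\|^2 .
  \qedhere
\]
\end{proof}

\end{document}
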